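\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\newcommand{\vq}{\bm{q}}
\newcommand{\vQ}{\bm{Q}}
\newcommand{\vn}{\bm{n}}
\newcommand{\ve}{\bm{e}}
\newcommand{\vU}{\bm{U}}
\newcommand{\ha}{\hat{a}}
\newcommand{\hd}{\hat{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\di}{\mathrm{d}}
\providecommand{\abs}[1]{\lvert#1\rvert}

\begin{document}
\title{Transverse angular momentum of photons at any aperture:\\
exact commutation rules and optimal noise limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the operators of linear and angular momentum per unit length of a light beam without paraxial or narrow-band approximations, and obtain their commutation rules in closed form. The canonical rules are not recovered at any aperture or tilt. The two transverse components of the angular momentum, which commute in the quasi-paraxial theory, have a helicity-dependent commutator and are coupled to the vacuum of the counter-propagating modes. We determine the optimal lower bounds on the variance of each component and on the sum of the two variances, for every photon number $N$, total helicity and numerical aperture, entangled states included. Each variance exceeds $\sqrt{N}/2$ in natural units, and the constant is asymptotically exact. Consequently, the smallest uncertainty of the centroid of the energy flux scales as $N^{-3/4}$, instead of the Heisenberg scaling $N^{-1}$ allowed by paraxial optics.
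\end{abstract}
\maketitle

\section{Introduction}

A beam of light carries spin and orbital angular momentum along its axis \cite{Allen92}, and it may also carry angular momentum perpendicular to that axis (see \cite{BliokhNori} for a review). Since a beam is observed on a plane, it is customary to describe it by the linear and angular momenta per unit length, $\bm{P}$ and $\bm{J}$, obtained by integrating the corresponding densities over that plane \cite{HausPan,BarnettAllen}. On the plane $z=0$, the ratios $J_x/P_z$ and $-J_y/P_z$ are the coordinates $y$ and $x$ of the centroid of the energy flux \cite{GSHEL}. The quantum fluctuations of the transverse angular momentum therefore determine how sharply a beam can deliver its energy around a given point.

Aiello, Marquardt and Leuchs \cite{AML} quantized $\bm{P}$ and $\bm{J}$ to first order in the angular aperture. They found anomalous commutation rules, among them $[\hat J_x,\hat J_y]=0$, and suggested that a large aperture or a large tilt is needed to recover the canonical ones. Exact results are available for related observables. The spin and orbital parts of the generator of rotations, and the associated position operator, were treated in \cite{vanEnk,Bliokh10,BB11}, and the flux of angular momentum in \cite{BarnettFlux}. Outside the paraxial regime these differ from the quantities of Ref.~\cite{AML}, as classical calculations already show \cite{GSHEL,Surface}. Sharp position-momentum uncertainty relations in three dimensions are known for single photons, coherent states and classical fields \cite{BB12,BB26}. For nonclassical multiphoton beams, paraxial theory allows both coordinates of the centroid to be squeezed, as observed in \cite{Treps}, down to a Heisenberg limit of order $\lambda/(NR)$ for $N$ photons of wavelength $\lambda$ and numerical aperture $R$ \cite{Tsang}.

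In this paper we remove the approximations of Ref.~\cite{AML} and then solve exactly the problem of minimizing the noise of the transverse angular momentum. The main results are the commutation rules (\ref{C1}--\ref{C4}) and the inequalities (\ref{Main1}) and (\ref{Main2}), which are optimal for each photon number and aperture. They imply that the centroid of the energy flux of $N$ forward-propagating photons, in any state, has an uncertainty
\begin{align}
\Delta y_c > \frac{1}{\sqrt{2}\;\bar k\,N^{3/4}}, \label{Law}
\end{align}
where $\bar k$ is the mean wave number. Neither the exponent nor the constant can be improved. To our knowledge, these commutation rules and bounds have not been obtained before.

The fields are introduced in Sec.~II and the exact operators are derived in Sec.~III. Their algebra is the subject of Sec.~IV. In Sec.~V we prove the noise limits, and in Sec.~VI we apply the theory to three kinds of beams. Section VII contains a summary.

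\section{Quantization of the fields}

\subsection{Exact field on a plane}

We use the angular-spectrum quantization of Ref.~\cite{AielloOL}, but we keep the waves travelling towards negative $z$ as well. A forward plane wave of frequency $\omega=ck$ has direction
\begin{align}
\vn=(\vq,\kappa),\qquad \vq=\sin\theta\,(\cos\phi,\sin\phi),\qquad
\kappa=\cos\theta=\sqrt{1-q^2},\qquad \gamma\equiv1/\kappa .
\end{align}
Its polarization vector of helicity $\sigma=\pm1$ is
\begin{align}
\ve_\sigma=e^{i\sigma\phi}\,(\ve_\theta+i\sigma\ve_\phi)/\sqrt2,
\qquad \vn\times\ve_\sigma=-i\sigma\ve_\sigma,
\qquad \ve_\sigma^*\times\ve_\sigma=i\sigma\vn, \label{pol}
\end{align}
where $\ve_\theta$ and $\ve_\phi$ are the spherical unit vectors. It is a smooth function of $\vq$ on the disk $q<1$. We put $\vU_\sigma=\ve_\sigma/\sqrt\kappa$, and we denote by $\bar\vU_\sigma$ the mirror image of $\vU_{-\sigma}$ in the plane $z=0$. The latter describes a wave of helicity $\sigma$ and direction $(\vq,-\kappa)$.

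On the plane $z=0$, with $\bm{x}=(x,y)$, the positive-frequency part of the complete free field is $\hat{\mathbf{E}}^+=\sum_\sigma\hat{\mathbf{E}}^+_\sigma$, where
\begin{align}
\hat{\mathbf{E}}^+_\sigma(\bm{x},t)&=i\int_0^\infty\di\omega
\left(\frac{\hbar\omega}{4\pi\varepsilon_0c}\right)^{1/2}
k\,e^{-i\omega t}\,\hat{\bm{F}}_\sigma(k\bm{x},\omega), \label{E}\\
\hat{\bm{F}}_\sigma(\bm{X},\omega)&=\frac1{2\pi}\int_{q<1}\di^2q\;e^{i\vq\cdot\bm{X}}
\bigl[\vU_\sigma\,\ha_\sigma(\vq,\omega)+\bar\vU_\sigma\,\hd_\sigma(\vq,\omega)\bigr]. \label{F}
\end{align}
The magnetic field is given by $c\hat{\mathbf{B}}^+_\sigma=-i\sigma\hat{\mathbf{E}}^+_\sigma$. These formulas are the usual plane-wave expansion after the substitution $\di^3k=k^2\,\di^2q\,\di\omega/(c\kappa)$. The forward operators obey
\begin{align}
[\ha_\sigma(\vq,\omega),\ha^\dagger_{\sigma'}(\vq',\omega')]
=\delta_{\sigma\sigma'}\,\delta(\vq-\vq')\,\delta(\omega-\omega').
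\end{align}
The backward operators $\hd_\sigma$ obey the same rule and commute with the forward ones.

\subsection{Beam states}

By a \emph{beam of numerical aperture} $R\le1$ we mean a state in which the backward modes are empty and all photons have $q<R$. More precisely, each $N$-photon amplitude $\Psi(\vq_1,\omega_1,\sigma_1;\ldots;\vq_N,\omega_N,\sigma_N)$ is smooth in the $\vq_i$, is square integrable together with its $\vq$-derivatives, and vanishes unless all $q_i\le R'$ for some $R'<R$. No restriction is placed on the spectrum, the polarization or the entanglement.

The angular momentum operators below are symmetric on such amplitudes, and their variances are defined by $(\Delta J)^2=\|(\hat J-\langle\hat J\rangle)\Psi\|^2$. Our inequalities extend by continuity to limits of beam states along which $\Psi$ and $\hat J\Psi$ converge.

\section{Linear and angular momentum of the field}

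As in Ref.~\cite{AML}, we start from the normally ordered momentum density $\hat{\bm{p}}=\varepsilon_0:\!\hat{\mathbf{E}}\times\hat{\mathbf{B}}\!:$ and take a measurement time $T$ so long that the time integral can be extended to the whole axis:
\begin{align}
\hat{\bm{P}}=\frac1T\int\di^2x\int_{-\infty}^{\infty}\di t\;\hat{\bm{p}},\qquad
\hat{\bm{J}}=\frac1T\int\di^2x\int_{-\infty}^{\infty}\di t\;(x,y,0)\times\hat{\bm{p}}. \label{Def}
\end{align}
The origin lies on the plane of observation. The time integral removes the terms with two creation or two annihilation operators, and those with unequal frequencies. The remaining terms are proportional to $(\sigma+\sigma')\hat{\mathbf{E}}^-_{\sigma'}\times\hat{\mathbf{E}}^+_\sigma$, so opposite helicities do not interfere, as is well known \cite{Bliokh10}. Equation (\ref{E}) then gives
\begin{align}
\frac{\di^2x}{T}\int\di t\;\hat{\bm{p}}
=\frac{\hbar}{cT}\sum_\sigma\int_0^\infty\di\omega\,k\,
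\bigl(-i\sigma\,\hat{\bm{F}}_\sigma^\dagger\times\hat{\bm{F}}_\sigma\bigr)\,\di^2X. \label{dens}
\end{align}
From now on we set $\hbar/(cT)=1$.

We label with a superscript $\eta=1$ the \emph{complete} operators (\ref{Def}), and with $\eta=0$ their \emph{forward parts}, in which $\hd_\sigma$ is omitted. The forward parts are the operators approximated in Ref.~\cite{AML}. On beam states the two versions have equal mean values, but their variances differ. We write
\begin{align}
\hat{\bm{P}}^{(0)}=\sum_\sigma\int\di\omega\,k\int\di^2q\;\ha_\sigma^\dagger\,\bm{\cP}\,\ha_\sigma,\qquad
\hat{\bm{J}}^{(0)}=\sum_\sigma\int\di\omega\int\di^2q\;\ha_\sigma^\dagger\,\bm{\cJ}\,\ha_\sigma, \label{second}
\end{align}
and proceed to calculate the dimensionless one-photon operators $\bm{\cP}$ and $\bm{\cJ}$.

\subsection{Linear momentum}

Parseval's identity and Eq.~(\ref{pol}) give
\begin{align}
\bm{\cP}=-i\sigma\,\vU_\sigma^*\times\vU_\sigma=\gamma\vn
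=(\tan\theta\cos\phi,\ \tan\theta\sin\phi,\ 1). \label{P}
\end{align}
Thus the relation $\cP_z=1$, found in \cite{AML} for collimated beams, is exact. An oblique photon has a smaller longitudinal momentum, but it spends a proportionally longer time in a slab of unit thickness.

\subsection{Angular momentum}

Let $\mu,\nu,\lambda\in\{x,y\}$ and $\partial_\mu=\partial/\partial q_\mu$. Multiplication by $X_\mu$ acts as $i\partial_\mu$ on the angular spectrum. The first moments of the density (\ref{dens}) are therefore represented by
\begin{align}
\bm{M}_\mu=\bm{\cP}\,i\partial_\mu+i\bigl(-i\sigma\,\vU_\sigma^*\times\partial_\mu\vU_\sigma\bigr)
=\tfrac12\{\bm{\cP},i\partial_\mu\}
-\gamma\,\mathrm{Im}\bigl(-i\sigma\,\ve_\sigma^*\times\partial_\mu\ve_\sigma\bigr),
\end{align}
where the braces denote the anticommutator. Here we used that the real part of $-i\sigma\vU_\sigma^*\times\partial_\mu\vU_\sigma$ is $\partial_\mu\bm{\cP}/2$. Differentiation of Eq.~(\ref{pol}) yields
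\begin{align}
\di\ve_\sigma&=i\sigma(1-\kappa)\,\ve_\sigma\,\di\phi-(\ve_\sigma\cdot\di\vn)\,\vn, \label{de}\\
-i\sigma\,\ve_\sigma^*\times\di\ve_\sigma&=i\sigma(1-\kappa)\,\vn\,\di\phi+(\ve_\sigma\cdot\di\vn)\,\ve_\sigma^* .
\end{align}
Since $(\ve_\sigma\cdot\di\vn)\ve_\sigma^*=(\di\vn-i\sigma\,\vn\times\di\vn)/2$, we find
\begin{align}
\bm{M}_\mu=\tfrac12\{\bm{\cP},i\partial_\mu\}
-\sigma\gamma\bigl[(1-\kappa)\,\vn\,\partial_\mu\phi-\tfrac12\,\vn\times\partial_\mu\vn\bigr]. \label{M}
\end{align}
The $z$ component follows from $(\vn\times\di\vn)_z=q^2\di\phi$:
\begin{align}
\cX_\mu\equiv(\bm{M}_\mu)_z=i\partial_\mu+\sigma\,\alpha(q)\,\partial_\mu\phi,\qquad
\alpha(q)=\frac{(1-\kappa)^2}{2\kappa}=\frac{q^4}{2\kappa(1+\kappa)^2}. \label{X}
\end{align}
To evaluate $\cJ_z=(\bm{M}_x)_y-(\bm{M}_y)_x$ we use $q_x\partial_y\phi-q_y\partial_x\phi=1$ and $(\vn\times\partial_x\vn)_y-(\vn\times\partial_y\vn)_x=2\kappa+q^2/\kappa$. The three components are
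\begin{align}
\cJ_x=\cX_y,\qquad \cJ_y=-\cX_x,\qquad
\cJ_z=\gamma\,j+\frac\sigma2(\gamma^2-1),\qquad j\equiv-i\frac{\partial}{\partial\phi}+\sigma . \label{J}
\end{align}
None of them depends on $\omega$. This is why the results below hold for any bandwidth.

\subsection{Counter-propagating modes}

The complete operators $\hat J_x^{(1)}$ and $\hat J_y^{(1)}$ involve only $\hat p_z$, hence only the transverse field. Introduce the circular vectors $\bm{u}_\sigma=(1,i\sigma,0)/\sqrt2$ and put $\kappa=e^{-2\xi}$. In the basis $(\bm{u}_\sigma,\bm{u}_{-\sigma})$, the transverse parts of $\vU_\sigma$ and $\bar\vU_\sigma$ are, respectively,
\begin{align}
\bigl(\cosh\xi,\ -e^{2i\sigma\phi}\sinh\xi\bigr),\qquad
\bigl(-e^{-2i\sigma\phi}\sinh\xi,\ \cosh\xi\bigr). \label{hyp}
\end{align}
In the same basis, $-i\sigma(\bm{F}^*\times\bm{G})_z=F_1^*G_1-F_2^*G_2$. The two vectors (\ref{hyp}) are orthogonal with respect to this form, so $\hat P_z^{(1)}$ has no mixed terms. The first moments do have them, with coefficients
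\begin{align}
\beta_\mu=-i\sigma\bigl(\bar\vU_\sigma^*\times i\partial_\mu\vU_\sigma\bigr)_z
=i\,e^{2i\sigma\phi}\bigl(\partial_\mu\xi+i\sigma\sinh2\xi\;\partial_\mu\phi\bigr). \label{beta}
\end{align}
Terms with $\hd_\sigma$ on the right annihilate a beam state $\Psi$, and therefore
\begin{align}
\hat J_x^{(1)}\Psi=\hat J_x^{(0)}\Psi
+\sum_\sigma\int\di\omega\int\di^2q\;\beta_y\,\hd_\sigma^\dagger\ha_\sigma\Psi . \label{complete}
\end{align}
The same holds for $\hat J_y^{(1)}$ with $-\beta_x$ in place of $\beta_y$. The last term in Eq.~(\ref{complete}) contains one backward photon and is orthogonal to all beam states. Hence, for every real $m$,
\begin{align}
\|(\hat J_x^{(\eta)}-m)\Psi\|^2=\|(\hat J_x^{(0)}-m)\Psi\|^2
+\eta\,\Bigl\langle\sum_i\abs{\beta_y(\vq_i)}^2\Bigr\rangle, \label{noise}
\end{align}
where the sum runs over the photons. From $\partial_\mu\xi=q_\mu/(2\kappa^2)$ and $\sinh2\xi=q^2/(2\kappa)$ we obtain
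\begin{align}
\abs{\beta_y}^2=\frac{q_y^2}{4\kappa^4}+\frac{q_x^2}{4\kappa^2},\qquad
g(q)\equiv\abs{\beta_x}^2+\abs{\beta_y}^2=\frac{q^2}{4}(\gamma^4+\gamma^2)=\frac{\gamma^4-1}{4}. \label{g}
\end{align}
The empty backward modes thus add noise, much as the unused port of an interferometer does \cite{Caves}. This noise is independent of the polarization.

\section{Commutation rules}

The commutator of two operators of the form (\ref{second}) is the second-quantized version of the one-photon commutator, with the factors $k$ carried along. It is therefore enough to work with Eqs.~(\ref{P}) and (\ref{J}).

From Eq.~(\ref{X}) we have $[\cX_x,\cX_y]=i\sigma\alpha'(q)/q$. Since $\alpha=(\kappa+\kappa^{-1})/2-1$ and $\di\kappa/\di q=-q/\kappa$, it follows that
\begin{align}
[\cJ_x,\cJ_y]=i\sigma\,b(q),\qquad
b(q)\equiv\frac{\alpha'(q)}{q}=\frac{\sin^2\theta}{2\cos^3\theta}. \label{C1}
\end{align}
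Next, $[\cX_\mu,f(\vq)]=i\partial_\mu f$ for any function $f$, and $\partial_\mu\cP_\nu=\gamma(\delta_{\mu\nu}+\cP_\mu\cP_\nu)$. Both $\cP_\mu$ and $\cX_\mu$ rotate as vectors under $j$, so that $[j,\cP_\mu]=i\varepsilon_{\mu\nu}\cP_\nu$ and $[j,\cX_\mu]=i\varepsilon_{\mu\nu}\cX_\nu$. Here $\varepsilon_{\mu\nu}$ is antisymmetric, $\varepsilon_{xy}=1$, and repeated indices are summed. Thus, for $a,a'\in\{x,y,z\}$,
\begin{gather}
[\cP_a,\cP_{a'}]=0,\qquad[\cJ_a,\cP_z]=0, \label{C2}\\
[\cJ_\mu,\cP_\nu]=i\gamma\,\varepsilon_{\mu\lambda}(\delta_{\lambda\nu}+\cP_\lambda\cP_\nu),\qquad
[\cJ_z,\cP_\mu]=i\gamma\,\varepsilon_{\mu\nu}\cP_\nu . \label{C3}
\end{gather}
Finally, $\partial_\mu\gamma=\gamma^2\cP_\mu$ gives $[\cJ_z,\cX_\mu]=i\gamma\varepsilon_{\mu\nu}\cX_\nu-i\gamma^2\cP_\mu(j+\sigma\gamma)$. Eliminating $j$ by means of Eq.~(\ref{J}), we arrive at
\begin{align}
[\cJ_z,\cJ_\mu]=i\gamma\,\varepsilon_{\mu\nu}
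\Bigl[\cJ_\nu-\cP_\nu\Bigl(\cJ_z+\frac\sigma2(1+\gamma^2)\Bigr)\Bigr], \label{C4}
\end{align}
with the factors in the order shown.

For the complete operators, Eq.~(\ref{complete}) adds the term $\beta_x^*\beta_y-\beta_y^*\beta_x=i\sigma b$ to the mean value of the commutator (\ref{C1}). In any beam state, therefore,
\begin{align}
\bigl\langle[\hat J_x^{(\eta)},\hat J_y^{(\eta)}]\bigr\rangle
=i(1+\eta)\Bigl\langle\sum_i\sigma_i\,b(q_i)\Bigr\rangle . \label{Cmean}
\end{align}

\subsection{Discussion}

For a beam of small angular spread $\theta_0$ one has $\cP_\mu=O(\theta_0)$, $\cJ_\mu=O(1/\theta_0)$ and $\gamma=1+O(\theta_0^2)$. The leading terms of Eqs.~(\ref{C1}--\ref{C4}) are then the rules of Ref.~\cite{AML}, with lengths measured in units of $1/k$. The commutator (\ref{C1}) is invisible in a first-order theory because $b\simeq\theta^2/2$. By contrast, the position operator of Ref.~\cite{Bliokh10} has the transverse commutator $-i\sigma k_z/k^3$, which is nonzero on the axis.

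Neither a large aperture nor a tilt restores the canonical algebra. The right side of Eq.~(\ref{C1}) is a multiplication operator, whereas $\cJ_z$ contains a derivative. Hence $[\cJ_x,\cJ_y]=i\cJ_z$ cannot hold as an operator identity on any open set of directions. Moreover, the canonical rule $[\cJ_x,\cP_z]f=-i\cP_yf$ requires $q_yf=0$, so it fails for every nonzero amplitude $f$. The anomaly is a consequence of integrating over a plane, and it persists without collimation.

\section{Quantum noise limits}

Robertson's inequality applied to Eq.~(\ref{Cmean}) gives a bound that depends on the state and may vanish. We now seek the smallest noise compatible with a given photon number and aperture.

For $N\ge1$ photons we introduce the mean and the relative directions,
\begin{align}
\vQ=\frac1N\sum_{i=1}^N\vq_i,\qquad \bm{r}_i=\vq_i-\vQ,
\end{align}
as in the paraxial theory of the optical centroid \cite{Tsang}. The sum of the gradients with respect to the $\vq_i$ is the gradient with respect to $\vQ$ at fixed $\bm{r}_i$. Thus
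\begin{align}
\bigl(-\hat J_y^{(0)},\hat J_x^{(0)}\bigr)=i\bm\nabla_{\vQ}+\bm{A},\qquad
\bm{A}=\sum_i\sigma_i\,(\alpha\bm\nabla\phi)(\vQ+\bm{r}_i). \label{fiber}
\end{align}
The variables $\bm{r}_i$, $\omega_i$ and $\sigma_i$ enter only as parameters. We may prove an inequality for fixed values of them and integrate afterwards. Subtracting mean values merely adds a constant to $\bm{A}$, and our arguments allow any such constant.

\subsection{One component}

Define, for $n\ge0$,
\begin{align}
\cE(n;R)=\inf_v\frac{\int_{-R}^R\bigl[v'(s)^2+n\,w(s)\,v(s)^2\bigr]\di s}{\int_{-R}^Rv(s)^2\,\di s},
\qquad w(s)=\frac{s^2}{4(1-s^2)^2}, \label{Edef}
\end{align}
where $v$ runs over the real Lipschitz functions of compact support in $(-R,R)$. Smooth functions give the same infimum.

Because $\bm{A}$ is real, the pointwise inequality $\abs{(i\partial_{Q_y}+A_y)\Psi}\ge\bigl|\partial_{Q_y}\abs{\Psi}\bigr|$ holds almost everywhere. Furthermore, $\kappa^2\le1-q_y^2$ implies $\abs{\beta_y(\vq)}^2\ge w(q_y)$. The function $w=\frac14\sum_{l\ge1}l\,s^{2l}$ is convex, so
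\begin{align}
\sum_i\abs{\beta_y(\vq_i)}^2\ge N\,w(Q_y).
\end{align}
We insert these two inequalities in Eq.~(\ref{noise}) and note that $\abs{Q_y}<R$ on the support of $\Psi$. It follows that \emph{every $N$-photon beam of numerical aperture $R$ satisfies}
\begin{align}
\bigl(\Delta J_x^{(\eta)}\bigr)^2\ge\cE(\eta N;R). \label{Main1}
\end{align}
By rotational symmetry the same is true of any transverse component.

The bound is optimal. To see this, take
\begin{align}
\Psi=v(Q_y)\,\chi_\delta\Bigl(Q_x^2+\sum_ir_i^2\Bigr)\,\Xi, \label{trial1}
\end{align}
where $v$ is smooth, $\chi_\delta$ is a smooth function that vanishes for arguments larger than $\delta^2$, and $\Xi$ is any symmetric amplitude for the frequencies and helicities. For small $\delta$ this is a bosonic beam state of aperture $R$. As $\delta\to0$, all $\vq_i$ tend to $(0,Q_y)$, so that $A_y\to0$ and $\abs{\beta_y(\vq_i)}^2\to w(Q_y)$ uniformly on its support. Hence $\|\hat J_x^{(\eta)}\Psi\|^2/\|\Psi\|^2$, which is an upper bound on the variance, tends to the quotient in Eq.~(\ref{Edef}) with $n=\eta N$.

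The value of $\cE$ can be enclosed in a narrow interval. Let $2p=1+\sqrt{1+N/4}$, so that $4p(p-1)=N/4$. An integration by parts gives
\begin{align}
\int\bigl(v'^2+Nwv^2\bigr)\di s
=\int\Bigl(v'+\frac{2ps}{1-s^2}\,v\Bigr)^2\di s+2p\int\frac{v^2}{1-s^2}\,\di s .
\end{align}
Thus $\cE\ge2p$. For $R=1$ the function $v=(1-s^2)^p$ is a limit of allowed ones, and it makes the square vanish. Its quotient is $2p+1/2$, because the integrals of $(1-s^2)^{2p-1}$ and $(1-s^2)^{2p}$ over $(-1,1)$ are in the ratio $(4p+1)/(4p)$. Since $\cE$ is nonincreasing in $R$, we conclude that
\begin{align}
\cE(N;R)\ge1+\sqrt{1+N/4}\quad\text{for all }R\le1,\qquad
\cE(N;1)\le\tfrac32+\sqrt{1+N/4}. \label{enclosure}
\end{align}

For fixed $R$, take $v(s)=\tilde v(N^{1/4}s)$ with $\tilde v$ of compact support. As $N\to\infty$, the quotient divided by $\sqrt N$ tends to that of the oscillator $-\di^2/\di s^2+s^2/4$, whose lowest eigenvalue is $1/2$. Together with Eq.~(\ref{enclosure}), this proves
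\begin{align}
\lim_{N\to\infty}\cE(N;R)/\sqrt N=1/2\qquad\text{for every }0<R\le1. \label{asym1}
\end{align}

\subsection{Both components}

When both variances are to be small, the commutator (\ref{C1}) matters, and so does the total helicity $\Lambda=\sum_i\sigma_i$. Define
\begin{align}
\cM_\eta(N,\Lambda;R)=\inf_v\frac{\int_0^R\bigl[v'^2+(A^2+V)v^2\bigr]\rho\,\di\rho}{\int_0^Rv^2\rho\,\di\rho},
\qquad A(\rho)=\frac{\Lambda\,\alpha(\rho)}{\rho},\qquad V(\rho)=\eta N g(\rho), \label{Mdef}
\end{align}
where $v(\rho)$ runs over the smooth real radial functions of compact support in the disk $\rho<R$. We shall prove that \emph{every beam of $N$ photons, total helicity $\Lambda$ and numerical aperture $R$ satisfies}
\begin{align}
\bigl(\Delta J_x^{(\eta)}\bigr)^2+\bigl(\Delta J_y^{(\eta)}\bigr)^2\ge\cM_\eta(N,\Lambda;R), \label{Main2}
\end{align}
\emph{and that the right side is the infimum over all such beams. For the complete operators, $\eta=1$, this holds for every $\Lambda$. For the forward parts, $\eta=0$, it holds when $\abs\Lambda=N$.}

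Fix the parameters in Eq.~(\ref{fiber}), and write $g_i=g(\abs{\vQ+\bm{r}_i})$ and $b_i=b(\abs{\vQ+\bm{r}_i})$. By Eq.~(\ref{noise}), it is enough to show that
\begin{align}
I\equiv\int\Bigl[\abs{(i\bm\nabla+\bm{A})\psi}^2+\eta\sum_ig_i\abs\psi^2\Bigr]\di^2Q
\ \ge\ \cM\int\abs\psi^2\,\di^2Q, \label{planar}
\end{align}
where $\cM=\cM_\eta(N,\Lambda;R)$. Here $\psi(\vQ)$ is smooth, with compact support in the intersection of the disks $\abs{\vQ+\bm{r}_i}<R$. Since $\cM$ is nonincreasing in $R$, we may assume $R<1$. We may also assume $\Lambda\ge0$, because complex conjugation reverses the sign of $\bm{A}$.

The functional $I$ is the energy of a planar particle in the magnetic field $\mathrm{curl}\,\bm{A}=\sum_i\sigma_ib_i$. For a uniform field, Erd\H{o}s proved that the disk has the lowest energy among domains of given area \cite{Erdos} (see also \cite{GJM}). We borrow his idea of using the flux through the level sets of $\abs\psi$. Our field is not uniform and may change sign, so his theorem does not apply. We overcome this by rearranging the contribution of each photon separately, with the help of the identity
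\begin{align}
g\pm b=\frac{q^2}{4}\bigl(\gamma^2\pm\gamma\bigr)^2. \label{key}
\end{align}
It shows that $g\pm b$, like $g$ and $b$, are nonnegative and increasing in $q$. The proof has three steps.

\emph{(i) The radial problem.} For $R<1$, the number $\cM>0$ is the lowest Dirichlet eigenvalue of $-\nabla^2+A^2+V$ on the disk. Its eigenfunction $v_0$ is radial, smooth and positive for $\rho<R$, with $v_0(R)=0$ and $v_0'(R)<0$. The function $h=-v_0'/v_0$ obeys
\begin{align}
(\rho h)'/\rho=h^2-A^2-V+\cM . \label{Riccati}
\end{align}
Let $K(\rho)=v_0(\rho)\exp(-\int_0^\rho A)$ and $Z=\rho\,(h-A)K$. From Eq.~(\ref{Riccati}) and $(\rho A)'=\rho\Lambda b$ we get
\begin{align}
Z'=\rho\,(\cM-V-\Lambda b)\,K .
\end{align}
The function $V+\Lambda b$ vanishes at the origin and is nondecreasing. Thus $Z'$ is positive at first and changes sign at most once. Since $Z(0)=0$ and $Z(R)=-Rv_0'(R)\exp(-\int_0^RA)>0$, we have $Z>0$ on $(0,R)$. Therefore
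\begin{align}
0\le\tau_0(\rho)\equiv A(\rho)/h(\rho)<1\qquad(0<\rho<R).
\end{align}
We set $\tau_0(0)=0$.

\emph{(ii) Elimination of the phase.} Let $f=\abs\psi$. For $t>0$, let $\pi\rho_t^2$ be the area of the set $\{f>t\}$, so that $\rho_t<R$. Define
\begin{align}
\tau(t)=\tau_0(\rho_t),\qquad G(t)=\int_0^t2s\,\tau(s)\,\di s,\qquad
H(t)=\int_0^t\sqrt{1-\tau(s)^2}\,\di s .
\end{align}
The three functions $G(t)$, $t^2-G(t)$ and $H(t)$ are nondecreasing and locally Lipschitz, and they vanish at $t=0$.

Where $\psi\ne0$, put $\bm{W}=\bm{A}-\bm\nabla\arg\psi$ and $\bm\nabla^\perp f=(\partial f/\partial Q_y,-\partial f/\partial Q_x)$. The inequality $\abs{f\bm{W}-\tau(f)\bm\nabla^\perp f}^2\ge0$ gives, almost everywhere on this set,
\begin{align}
\abs{(i\bm\nabla+\bm{A})\psi}^2=\abs{\bm\nabla f}^2+f^2\abs{\bm{W}}^2
\ge\abs{\bm\nabla H(f)}^2+\bm{W}\cdot\bm\nabla^\perp G(f). \label{point}
\end{align}
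On the set $\psi=0$ the gradients of $H(f)$ and $G(f)$ vanish almost everywhere.

To integrate the last term by parts, first replace $G$ by $G_\delta=\max\{G-G(\delta),0\}$. The function $G_\delta(f)$ has compact support in the open set $\psi\ne0$, where $\bm{W}$ is smooth and has the same curl as $\bm{A}$. Vortices of $\psi$ therefore do not contribute, and $\int\bm{W}\cdot\bm\nabla^\perp G_\delta(f)=\int G_\delta(f)\sum_i\sigma_ib_i$. Since $f\abs{\bm{W}}$ and $\abs{\bm\nabla f}$ are bounded, we can let $\delta\to0$ by dominated convergence. The result is
\begin{align}
I\ge\int\abs{\bm\nabla H(f)}^2\,\di^2Q
+\sum_i\int\Bigl\{G(f)\,(\eta g_i+\sigma_ib_i)+\bigl[f^2-G(f)\bigr]\eta g_i\Bigr\}\di^2Q . \label{nophase}
\end{align}

\emph{(iii) Rearrangement.} For a Lipschitz function $F\ge0$ of compact support, let $F^\star$ be the radial nonincreasing function whose superlevel sets have the same areas as those of $F$. We use the following standard facts \cite{LiebLoss}:
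\begin{align}
\int(F^\star)^2=\int F^2,\qquad
\int\abs{\bm\nabla F^\star}^2\le\int\abs{\bm\nabla F}^2,\qquad
\int F^\star\,Y(\abs{\vQ})\le\int F\,Y(\abs{\vQ+\bm{r}}). \label{rearr}
\end{align}
The second is the P\'olya-Szeg\H{o} inequality. The third holds for any $\bm{r}$ and any nondecreasing $Y\ge0$, because a centered disk has the least $Y$-weight among sets of given area. In addition, $[\Phi(F)]^\star=\Phi(F^\star)$ when $\Phi$ is continuous and nondecreasing with $\Phi(0)=0$.

By Eq.~(\ref{key}), every weight in Eq.~(\ref{nophase}) is a nonnegative nondecreasing function of $\abs{\vQ+\bm{r}_i}$. For $\eta=0$ this requires all $\sigma_i=1$, which is the only use of the assumption $\abs\Lambda=N$. Applying Eq.~(\ref{rearr}) term by term, with $v=f^\star$, we find
\begin{align}
\frac I{2\pi}\ge\int_0^R\Bigl\{\bigl[1-\tau(v)^2\bigr]v'^2+\Lambda b\,G(v)+Vv^2\Bigr\}\rho\,\di\rho .
\end{align}
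The function $v$ is bounded, is locally absolutely continuous for $\rho>0$, and vanishes near $R$. Wherever $v'(\rho)<0$, the set $\{v>v(\rho)\}$ is the disk of radius $\rho$, so $\tau(v(\rho))=\tau_0(\rho)$. We now integrate the middle term by parts, using $\rho\Lambda b=(\rho A)'$, and complete a square, using $\tau_0h=A$:
\begin{align}
\frac I{2\pi}&\ge\int_0^R\bigl[(1-\tau_0^2)v'^2-2\tau_0A\,vv'+Vv^2\bigr]\rho\,\di\rho\nonumber\\
&=\int_0^R\bigl[(1-\tau_0^2)(v'+hv)^2-h\,(v^2)'-(h^2-A^2-V)v^2\bigr]\rho\,\di\rho\nonumber\\
&=\int_0^R(1-\tau_0^2)(v'+hv)^2\rho\,\di\rho+\cM\int_0^Rv^2\rho\,\di\rho .
\end{align}
The last line follows from another integration by parts and Eq.~(\ref{Riccati}). Its first term is nonnegative by step (i). This proves Eq.~(\ref{planar}), and with it Eq.~(\ref{Main2}).

To show optimality, take
\begin{align}
\Psi=v(\abs{\vQ})\,\chi_\delta\Bigl(\sum_ir_i^2\Bigr)\,\Xi, \label{trial2}
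\end{align}
with $v$ as in Eq.~(\ref{Mdef}) and $\Xi$ symmetric and of total helicity $\Lambda$. As $\delta\to0$, we have $\bm{A}\to\Lambda\alpha\bm\nabla\phi$ and $\sum_ig_i\to Ng$ uniformly on the support. The sum of the two second moments then tends to the quotient in Eq.~(\ref{Mdef}), which completes the proof.

The operators $\hat J_\mu^{(\eta)}$ conserve $N$ and $\Lambda$, and we have bounded their second moments about arbitrary values. For superpositions and mixtures, Eqs.~(\ref{Main1}) and (\ref{Main2}) therefore hold with the right sides averaged over the distribution of $N$ and $\Lambda$.

\subsection{Large photon numbers}

Equations (\ref{X}) and (\ref{g}) give $\alpha\ge q^4/8$ and $g\ge q^2/2$, with asymptotic equality as $q\to0$. Let $C_\eta(\bar\sigma)$ be the ground-state energy in the whole plane of
\begin{align}
\mathcal{H}=-\nabla^2+\eta\,\rho^2/2+\bar\sigma^2\rho^6/64 .
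\end{align}
Rescaling the radius by $N^{1/4}$ in Eq.~(\ref{Mdef}), we obtain
\begin{align}
\cM_\eta(N,\Lambda;R)\ge C_\eta(\Lambda/N)\sqrt N . \label{asym2}
\end{align}
The argument used for Eq.~(\ref{asym1}) shows that $\cM_\eta/\sqrt N\to C_\eta(\bar\sigma)$ when $N\to\infty$ and $\Lambda/N\to\bar\sigma$ at fixed $R$. The constants in the extreme cases satisfy
\begin{align}
C_1(0)=\sqrt2,\qquad 1.53<C_1(1)<1.59,\qquad 0.87<C_0(1)<0.98 . \label{const}
\end{align}

The first value is that of a harmonic oscillator. For $\bar\sigma=1$, the Gaussian $e^{-p_1\rho^2/2}$ has energy $p_1+\eta/(2p_1)+3/(32p_1^3)$. The choices $p_1=9/10$ for $\eta=1$ and $p_1=3/4$ for $\eta=0$ give the upper bounds. For the lower bounds we use that the ground-state energy is at least $\inf(\mathcal{H}u/u)$ for any smooth $u>0$. With $u=\exp(-p_1\rho^2/2-p_2\rho^4/32)$,
\begin{align}
\frac{\mathcal{H}u}{u}=2p_1+\rho^2\Bigl[\frac{\eta+p_2}{2}-p_1^2-\frac{p_1p_2}{4}\rho^2+\frac{1-p_2^2}{64}\rho^4\Bigr].
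\end{align}
The bracket is a perfect square when $0<p_2<1$ and $p_1^2=(\eta+p_2)(1-p_2^2)/2$, and then $C_\eta(1)\ge2p_1$. We take $p_2=1/3$ for $\eta=1$ and $p_2=1/\sqrt3$ for $\eta=0$.

The last entry in Eq.~(\ref{const}) concerns the forward operators alone. For photons of one helicity, the commutator (\ref{C1}) forces the joint noise to grow as $\sqrt N$ even if the backward modes are disregarded.

\section{Examples}

We first test the operators (\ref{J}) on a narrow circularly polarized beam tilted in the $xz$ plane. Its amplitude is a real function concentrated around $\vq=(\sin\theta,0)$, multiplied by $\exp[-i\sigma q_y\tan(\theta/2)]$. According to Eq.~(\ref{de}), this phase parallel transports the polarization from the central direction, as is appropriate for a rigidly rotated beam. In the narrow limit $\langle i\partial_x\rangle=0$, $\langle i\partial_y\rangle=\sigma\tan(\theta/2)$ and $\langle j\rangle=\sigma\cos\theta$. Hence
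\begin{align}
\langle\cJ_x\rangle=\frac\sigma2\tan\theta,\qquad\langle\cJ_y\rangle=0,\qquad
\langle\cJ_z\rangle=\frac\sigma2\,\frac{2-\sin^2\theta}{\cos^2\theta}.
\end{align}
These are the classical values for the geometric spin Hall effect of light \cite{GSHEL}.

Next, consider a coherent state of mean photon number $\bar N$ and definite helicity, with angular amplitude proportional to $\cos^p\theta$. For $p>1$ this is a limit of beam states with $R=1$. For large $p$ it approaches a Gaussian beam of angular spread $\theta_0=\sqrt{2/p}$. In a coherent state each variance is $\bar N$ times the one-photon second moment. The one-photon averages $\langle\kappa^{2l}\rangle=(p+1)/(p+1+l)$ give
\begin{align}
\bigl(\Delta J_x^{(1)}\bigr)^2+\bigl(\Delta J_y^{(1)}\bigr)^2
=\bar N\Bigl[\frac{p(p+1)}{p-1}+\Bigl\langle\frac{\alpha^2}{q^2}\Bigr\rangle+\frac1{2(p-1)}\Bigr].
\end{align}
The last term in the bracket is $\langle g\rangle$, and the middle one is at most $\langle g\rangle/2$. By Eq.~(\ref{noise}), the contribution $\bar N\langle g\rangle$ is present in every state with the same mean angular distribution of photons. No such state can have a joint noise below the coherent value by a factor larger than $2p(p+1)+3/2$, which is about $8/\theta_0^4$ for large $p$. For $p=8$, that is $\theta_0=0.5$, the squeezing is limited to less than $22$~dB even without losses.

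Finally, consider the centroid $\hat y_c=\hat J_x^{(1)}/\langle\hat P_z\rangle$ of an $N$-photon beam, for which $\langle\hat P_z\rangle=N\bar k$. Equation (\ref{Main1}) and its optimality give
\begin{align}
\inf\Delta y_c=\frac{\sqrt{\cE(N;R)}}{N\bar k}.
\end{align}
The bound (\ref{Law}) now follows from Eq.~(\ref{enclosure}), and it is asymptotically exact by Eq.~(\ref{asym1}). The quasi-paraxial operators have $\alpha=\beta_\mu=0$. They would give $\cE(0;R)=\pi^2/(4R^2)$, and hence the Heisenberg value $\lambda/(4NR)$ with $\lambda=2\pi/\bar k$. Equation (\ref{Law}) exceeds this value as soon as $N>\pi^4/(4R^4)$, and their ratio grows as $N^{1/4}$.

The optimal states (\ref{trial1}) are momentum-correlated, like those of Ref.~\cite{Tsang}. For large $N$, however, the limit is reached with $v(s)\simeq\exp(-\sqrt N s^2/4)$. The best beam therefore uses only an angular range of order $N^{-1/4}$, however large the available aperture.

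\section{Summary}

We have derived the exact operators of linear and angular momentum per unit length of a light beam and their commutation rules. They reduce to those of Ref.~\cite{AML} for collimated light and remain noncanonical at every aperture and tilt. Two effects absent from the quasi-paraxial theory limit the precision of the transverse components: they do not commute, and they couple the beam to the counter-propagating vacuum.

For every photon number, helicity and aperture, the least variance of one component and the least sum of the two variances are the ground-state energies of the one-dimensional problems (\ref{Edef}) and (\ref{Mdef}). In ordinary units, every $N$-photon beam obeys
\begin{align}
\bigl(\Delta J_x^{(1)}\bigr)^2\ge\Bigl(\frac{\hbar}{cT}\Bigr)^2\Bigl(1+\sqrt{1+N/4}\Bigr),
\end{align}
and at full aperture the true infimum exceeds this value by at most $(\hbar/cT)^2/2$.

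These statements concern the Poynting-vector observables (\ref{Def}), integrated over the whole plane and over all times. They do not limit the estimation of a beam displacement by other measurements, such as photon counting after collimation, and we have not modelled a particular detector. For the forward parts alone, we have not determined the optimal joint bound at intermediate helicities $0<\abs\Lambda<N$.

\end{document}
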